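\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}

\begin{document}

\title{Single-particle mobility edges without disorder in two and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear potential on every $\kappa$th site of a chain was proposed as a route to a mobility edge without disorder. That edge does not survive the thermodynamic limit, and the one since found in a two-leg ladder borders only isolated levels. We prove that the mosaic Stark lattice has true mobility edges in every dimension $d\ge2$. For every spacing $\kappa\ge2$, every nonzero field strength and almost every field direction, absolutely continuous spectrum meets dense pure point spectrum at exactly known energies. On the square lattice with $\kappa=2$ and hopping $J$, the edges lie at $\pm2\sqrt2J$, and the localization length, obtained in closed form, diverges with exponent $1/2$. For all remaining irrational directions in two dimensions, a singular continuous phase intervenes, and we find its boundary exactly. We also prove dynamical localization beyond the edges and, for the square lattice with $\kappa=2$, ballistic spreading between them.
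\end{abstract}

\maketitle

\textit{Introduction.}---In the theory of Anderson localization \cite{anderson,evers}, a mobility edge (ME) is an energy inside the spectrum at which the states change character. On one side the spectrum is absolutely continuous (ac) and the states are extended. On the other it is pure point, with exponentially localized states whose energies fill an interval densely. We use the term \emph{true} ME for this situation, to distinguish it from a band edge with isolated bound states beyond it.

Exact MEs are known in one dimension (1D) for slowly oscillating \cite{dassarma} and quasiperiodic \cite{ganeshan} potentials. They also occur in mosaic lattices, where a quasiperiodic potential acts on equally spaced sites \cite{wang}, and there they have been established rigorously \cite{wangcmp}. All these models need an aperiodically oscillating potential.

A uniform field localizes a particle without one \cite{wannier}. Dwiputra and Zen \cite{dz} applied such a field to every $\kappa$th site of a chain and proposed that an exact ME results. Longhi \cite{longhi} then showed that the infinite chain has pure point spectrum, with only $\kappa-1$ isolated extended states, in line with the Simon-Spencer theorem \cite{ss}. The coexistence observed in photonic lattices is a finite-size effect \cite{gao}. The strongest positive result we know of is due to Qi \textit{et al.} \cite{qi}, who tilted one leg of a Creutz ladder. They found a continuum, identified as ac from the asymptotics of its solutions and from numerical scaling, and discrete levels outside it. In two dimensions (2D), a field acting on all sites of the square lattice gives pure point spectrum for every irrational direction, and hence no ME \cite{gls}.

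This leaves open whether a linear potential can produce a true ME. In this Letter we prove that it does in the nearest-neighbor model of Ref.~\cite{dz} as soon as $d\ge2$. We obtain the edges, the localized eigenstates and their localization length exactly. The same argument proves that the continuum of Ref.~\cite{qi} is ac, and shows that chains of this type never have a true ME. We start from the elimination of the field-free sites, used in 1D in Refs.~\cite{longhi,qi}, and adapt ideas from the Maryland model, whose potential is a quasiperiodic tangent. These are its solution through a cohomological equation \cite{gfp,fp}, its arithmetic transition \cite{jl}, and the analysis of its surface version, which has ac spectrum in the free band and dense point spectrum outside \cite{kp,jm,liu}.

\textit{Model.}---We study one particle on the infinite lattice $\mathbb Z^d$,
\begin{equation}\label{model}
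H=-J\sum_{\langle n,n'\rangle}(c_n^\dag c_{n'}+\text{H.c.})+\sum_n\epsilon_nc_n^\dag c_n,
\end{equation}
with
\begin{equation}
\epsilon_n=\begin{cases}F\cdot n,& n=\kappa l,\quad l\in\mathbb Z^d,\\ 0,&\text{otherwise},\end{cases}
\end{equation}
and integer $\kappa\ge2$. Each supercell $l$ contains $\kappa^d$ sites. One of them, the \emph{Stark site}, has potential $\omega\cdot l$, where $\omega=\kappa F$. We measure energy in units of $J$ and multiply the amplitudes $u_n$ by $(-1)^{n_1+\dots+n_d}$, so that all hopping elements equal $+1$. The same sign change combined with $n\to-n$ maps $H$ to $-H$.

We assume throughout that the direction is irrational, meaning $\omega\cdot l\ne0$ for all $l\neq0$. In 1D this only says $F\ne0$. Define
\begin{equation}
\beta=\limsup_{|l|\to\infty}\frac{-\ln|\omega\cdot l|}{|l|}\in[0,\infty],
\end{equation}
where $|l|$ is the Euclidean length. This number does not depend on $|F|$. It vanishes in 1D and, by the Borel-Cantelli lemma, for almost every direction in any dimension.

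We Fourier transform in the supercell index, $u(k)=\sum_lu_le^{-ik\cdot l}$, and write $u=(\phi,\chi)$, with $\phi$ on the Stark sites and $\chi$ on the others. Then
\begin{equation}\label{block}
H=\begin{pmatrix}a(k)+X&b^\dag(k)\\ b(k)&D(k)\end{pmatrix},\qquad X=i\omega\cdot\nabla_k,
\end{equation}
where $a=0$ for Eq.~(\ref{model}). The matrix $D(k)$ is the Bloch Hamiltonian of the \emph{depleted lattice}, from which the Stark sites have been deleted. Let $\Sigma$ be its spectrum, the union of the ranges of its bands $\lambda_j(k)$.

Call $k$ \emph{generic} if $\Delta(k)=\det(b,Db,D^2b,\dots)\ne0$. Equivalently, no eigenvector of $D(k)$ is orthogonal to $b(k)$, and in particular the $\lambda_j(k)$ are simple. Such points exist. At $F=0$ the Bloch eigenvectors are plane waves, each with weight $\kappa^{-d}$ on the Stark site, and their energies
\begin{equation}
\varepsilon_j(k)=2\sum_{\alpha=1}^d\cos\frac{k_\alpha+2\pi j_\alpha}{\kappa},\quad j\in\{0,\dots,\kappa-1\}^d,
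\end{equation}
are distinct analytic functions. Where their values are distinct, no eigenvector vanishes on the Stark site, so $k$ is generic. As $\Delta$ is a trigonometric polynomial, generic points form an open set of full measure.

\textit{Mobility edge.}---We will prove two statements.

(i) The spectrum of $H$ contains $\Sigma$ and is purely ac there, apart from at most finitely many energies.

(ii) If $\beta=0$, the spectrum outside $\Sigma$ is pure point and simple, with exponentially localized eigenstates. The eigenvalues are isolated for $d=1$ and dense in $\mathbb R\setminus\Sigma$ for $d\ge2$.

The proofs use only Eq.~(\ref{block}) and $\Delta\not\equiv0$. They therefore apply to any periodic finite-range hopping with one Stark site per supercell and $\Delta\not\equiv0$. Below, $C$ and $c$ denote positive constants.

Let $z=E+i\eta$. For a source $g$ on the Stark sites, eliminating $\chi$ from $(z-H)(\phi,\chi)=(g,0)$ gives
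\begin{equation}\label{schur}
\phi=T^{-1}g,\qquad \chi=(z-D)^{-1}b\,\phi,
\end{equation}
where $T(z)=w(z,k)-X$ and
\begin{equation}\label{w}
w=z-a-b^\dag(z-D)^{-1}b=z-a-\sum_j\frac{r_j(k)}{z-\lambda_j(k)}.
\end{equation}
The weights $r_j$ are nonnegative, and positive at generic $k$. Thus $\operatorname{Im}w\ge\eta$ for $\eta>0$. For real $E\notin\Sigma$, the operator $E-H$ is invertible, or has a kernel, exactly when $T(E)$ does.

The Stark sites are cyclic for $H$. Indeed, $T^{-1}$ has dense range, and the vectors $(z-D(k))^{-1}b(k)$ span the field-free space at every generic $k$ as $z$ varies. The spectral type of $H$ is therefore that of the spectral measures of the Stark sites $|l\rangle$, whose Stieltjes transforms are $\langle l|T(z)^{-1}|l\rangle$.

The operator $T$ is of first order and can be integrated along the flow $k\to k+s\omega$ on the Brillouin zone:
\begin{align}
(e^{isT}g)(k)&=e^{iW(s,k)}g(k+s\omega),\label{flow}\\
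W(s,k)&=\int_0^sw(z,k+\tau\omega)\,d\tau.\nonumber
\end{align}
For $\eta>0$ we have $T^{-1}=-i\int_0^\infty e^{isT}ds$.

To prove (i), call $E_0$ \emph{regular} if some band has $\lambda_j(k_0)=E_0$ and $\omega\cdot\nabla\lambda_j(k_0)\ne0$ at a generic $k_0$. There are then an open interval $I\ni E_0$, a neighborhood $\mathcal U$ of $k_0$, and $\tau_0,r_0,v>0$ with the following properties. On each segment $k+\tau\omega$ with $k\in\mathcal U$ and $|\tau|\le2\tau_0$, we have $r_j\ge r_0$ and $|\partial_\tau\lambda_j|\le v$, and $\lambda_j$ takes every value $E\in I$ at some $|\tau|\le\tau_0$. For $E\in I$ and $0<\eta<v\tau_0$, Eq.~(\ref{w}) gives
\begin{equation}\label{damp}
\int_{-2\tau_0}^{2\tau_0}\operatorname{Im}w\,d\tau\ge\int_{-\tau_0}^{\tau_0}\frac{r_0\eta\,d\tau}{v^2\tau^2+\eta^2}\ge\frac{\pi r_0}{2v}.
\end{equation}
Each crossing of the Fermi surface thus damps the amplitude by a Landau-Zener factor that persists as $\eta\to0$.

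Every orbit of the flow is dense. By compactness there is an $S$ such that every piece of orbit of duration $S$ contains one of these segments. Hence $|e^{iW(s,k)}|\le Ce^{-cs}$ for $s\ge0$, and
\begin{equation}\label{lap}
\|T(E+i\eta)^{-1}\|\le C,\qquad E\in I,\quad 0<\eta<v\tau_0,
\end{equation}
both on $L^2$ and on bounded functions of $k$. A measure whose Stieltjes transform stays bounded above $I$ is ac on $I$. So the spectrum is purely ac near every regular energy.

Next we count the exceptions. Put $p(E,k)=\det[E-D(k)]$. The set $\mathcal R$ of regular energies is the projection of the set on which $p=0$, $\Delta\ne0$ and $\omega\cdot\nabla_kp\ne0$. These conditions are polynomial in $E$, $\cos k_\alpha$ and $\sin k_\alpha$. By the Tarski-Seidenberg theorem \cite{bcr}, $\mathcal R$ is a finite union of intervals. Flat-band energies, for which $p(E,\cdot)\equiv0$, are also finite in number.

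Suppose that $E\in\Sigma$ is neither flat nor in the closure of $\mathcal R$. The same then holds for a nearby $E_1=\lambda_j(k_1)$ with $k_1$ generic, so $\omega\cdot\nabla\lambda_j=0$ near $k_1$. Thus $p(E_1,\cdot)$ vanishes on a piece of orbit. It vanishes on the whole orbit by analyticity, and everywhere by density, which is a contradiction. Hence $\Sigma\setminus\mathcal R$ is finite.

Finally, for $E\in\Sigma$ take a finitely supported approximate eigenvector $\chi$ of $D$, translate it to where $|\omega\cdot l|$ is large, and set $\phi=-X^{-1}b^\dag\chi$. Then $\phi\to0$, and $(\phi,\chi)$ is an approximate eigenvector of $H$. This proves (i).

To prove (ii), expand $w=\sum_lw_l(z)e^{-ik\cdot l}$ for $z$ in a small disk $U$ about a real $E_0\notin\Sigma$. Since $w$ is analytic in $k$, the $w_l$ decay exponentially. If $\beta=0$, it follows that
\begin{equation}\label{small}
|w_l(z)/(\omega\cdot l)|\le Ce^{-c|l|},\qquad l\ne0,\quad z\in U.
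\end{equation}
This is our only use of $\beta=0$ in (ii). The analytic function
\begin{equation}\label{theta}
\theta(z,k)=\sum_{l\ne0}\frac{iw_l(z)}{\omega\cdot l}\,e^{-ik\cdot l}
\end{equation}
is real for real arguments and solves $\omega\cdot\nabla\theta=w-w_0$. Therefore
\begin{equation}\label{conj}
T(z)=e^{-i\theta}\,[w_0(z)-X]\,e^{i\theta}.
\end{equation}
The eigenvalues $\omega\cdot m$ of $X$ are simple, so the eigenvalues and eigenstates of $H$ outside $\Sigma$ are given exactly by
\begin{equation}\label{quant}
w_0(E_m)=\omega\cdot m,\qquad \phi_m(k)=e^{-i\theta(E_m,k)-im\cdot k},
\end{equation}
with $m\in\mathbb Z^d$ and $\chi_m$ from Eq.~(\ref{schur}). Both components are analytic in $k$, so the state decays exponentially away from supercell $m$. Equation~(\ref{w}) gives $w_0'(E)\ge1$. The numbers $\omega\cdot m$ are discrete for $d=1$ and dense for $d\ge2$, so the same is true of the $E_m$ in each gap of $\Sigma$.

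It remains to prove completeness. By Eq.~(\ref{conj}),
\begin{equation}
\langle l|T(z)^{-1}|l\rangle=\sum_m\frac{B_m(z)}{w_0(z)-\omega\cdot m},
\end{equation}
where $B_m=\langle l|e^{-i\theta}|m\rangle\langle m|e^{i\theta}|l\rangle$ is analytic and $\sum_m\sup_U|B_m|<\infty$. Shrink $U$ so that $|w_0(z)-w_0(z')|\ge|z-z'|/2$. Each term then has at most one pole, and that pole is real. Subtract the principal part whenever the pole lies in the concentric disk of half the radius. By the maximum principle, what is left of each term is analytic and bounded by $C\sup_U|B_m|$ on the disk of a quarter of the radius. There the sum is the Stieltjes transform of a point measure plus an analytic function that is real on the axis. Stieltjes inversion shows that the spectral measure is pure point near $E_0$, which proves (ii).

For $d\ge2$ and $\beta=0$, every nonisolated boundary point of $\Sigma$ is thus a true ME. We now locate the outermost ones for Eq.~(\ref{model}).

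For $d\ge2$ the depleted lattice is connected. At imaginary momentum $k=iy$, the matrix $D(iy)$ is therefore nonnegative and irreducible. Let $\rho(y)$ be its Perron eigenvalue. It is simple, and hence analytic in $y$. It is even, because $D(-iy)=D(iy)^T$, and convex by Kingman's theorem on matrices with log-convex entries \cite{kingman}. The depleted lattice contains a straight line along each axis, so $\rho(y)\ge e^{|y_\alpha|/\kappa}$. These properties imply that $y=0$ is the only minimum of $\rho$.

Comparing matrix entries shows that the spectral radius of $D(k+iy)$ is at most $\rho(y)$. Hence $\max\Sigma=\rho(0)\equiv E_c$. The top band is not constant, since its analytic continuation $\rho$ is not, so $E_c$ is not isolated in $\Sigma$. The Perron vectors are positive, so the weight $r(y)$ of the pole $z=\rho(y)$ in Eq.~(\ref{w}) is positive. Since $1/w$ is the Stark-site element of the Bloch resolvent at $F=0$,
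\begin{equation}\label{free}
\frac1{w(z,k)}=\frac1{\kappa^d}\sum_j\frac1{z-\varepsilon_j(k)}.
\end{equation}
The outer MEs are therefore $\pm E_c$, where $E_c$ is the largest root of
\begin{equation}\label{me}
\sum_{j\in\{0,\dots,\kappa-1\}^d}\frac1{E-2\sum_\alpha\cos(2\pi j_\alpha/\kappa)}=0.
\end{equation}
Together with (i) and (ii), this is our main result. The edges do not depend on $F$, so they exist in arbitrarily weak fields. For $(d,\kappa)=(2,2)$, $(2,3)$ and $(3,2)$ they lie at $E_c=2\sqrt2$, $(3+\sqrt{17})/2$ and $2\sqrt7$, respectively.

For $d=\kappa=2$ there are no exceptional energies. The depleted lattice is the Lieb lattice, with bands $0$ and $\pm\lambda$, where $\lambda^2=A_1+A_2$ and $A_\alpha=2+2\cos k_\alpha$. Equation~(\ref{free}) gives
\begin{equation}
w=\frac1z\left[z^2-\lambda^2-\frac{4A_1A_2}{z^2-\lambda^2}\right],
\end{equation}
with weights $2A_1A_2/\lambda^2$ at $\pm\lambda$ and $(A_1-A_2)^2/\lambda^2$ at $0$. For $0<|E|<2\sqrt2$ the curve $\lambda=|E|$ contains a smooth arc of generic points. This arc cannot be a piece of orbit, since $\lambda^2$ would then be constant everywhere. So $E$ is regular.

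Suppose that $E=0$ or $\pm2\sqrt2$ had an eigenvector. Then $(E-D)\chi=b\phi$, so $\phi^*b^\dag\chi=\chi^\dag(E-D)\chi$ is real. The first row of Eq.~(\ref{block}) now gives $\omega\cdot\nabla|\phi|^2=0$. Hence $|\phi|$ is constant, and nonzero by cyclicity. At $E=0$ the equation for $\chi$ has no solution, because $b$ overlaps the flat band. At $E=\pm2\sqrt2$ it gives $|\chi|\ge c|k|^{-2}$ near $k=0$, which is not square integrable. The spectrum is thus purely ac on all of $[-2\sqrt2,2\sqrt2]$.

In the 1D mosaic chain the depleted lattice falls into finite segments, so $\Sigma$ consists of $\kappa-1$ points, in agreement with Ref.~\cite{longhi}. The ladder of Ref.~\cite{qi} has $D=-a=t_2\sin k$ and $b=t_1+t_2\cos k$. Equation~(\ref{quant}) reproduces its levels, and (i) proves that its continuum is ac up to finitely many energies. By (i) and (ii), no chain in our class has eigenvalues dense in an interval. Two is therefore the lowest dimension in which this class has a true ME.

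\textit{Localization properties.}---From now on we consider Eq.~(\ref{model}) with $d\ge2$, and take $E>0$ by symmetry. At high energy $w_0(E)=E-2d/E+O(E^{-3})$, so Eq.~(\ref{quant}) approaches the Wannier-Stark levels $\kappa F\cdot m$. As in an ordinary tilted lattice, the states in a compact energy window above $E_c$ have their centers in a slab perpendicular to $F$.

Define the localization length by the slowest exponential tail, $\xi^{-1}=\liminf_{|n|\to\infty}(-\ln|u_n|)/|n|$. For $E>E_c$, let $\Omega_E=\{y:\rho(y)<E\}$, a bounded convex set, and let $R(E)$ be the radius of the largest ball about $0$ that it contains. We will show that for $\beta=0$ every eigenstate with $E>E_c$ has $\xi=\kappa/R(E)$.

The functions $(E-D)^{-1}$ and $w$ are analytic for $\operatorname{Im}k\in\Omega_E$. Since $\beta=0$, so are $\theta$, $\phi_m$ and $\chi_m$. This gives $\xi\le\kappa/R$.

If the inequality were strict, $\Phi(y)=\phi_m(iy)$ would be analytic in a larger ball, which contains an open piece of $\partial\Omega_E$. Inside $\Omega_E$ it is nonzero and obeys $\omega\cdot\nabla\Phi=w(E,iy)\Phi$. Along a line $y+\tau\omega$ that crosses this piece transversally at $\tau=0$, Eq.~(\ref{w}) gives
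\begin{equation}
\frac{\partial_\tau\Phi}{\Phi}=\frac{r(y)}{\omega\cdot\nabla\rho(y)}\,\frac1\tau+O(1).
\end{equation}
Analyticity forces the coefficient of $1/\tau$ to be an integer. So $(\omega\cdot\nabla\rho)/r$ takes only countably many values on the piece. This function is analytic on the connected hypersurface $\partial\Omega_E$, and must then be constant. But it has opposite signs at the points where the outward normal is along $\omega$ and $-\omega$. This contradiction proves $\xi=\kappa/R$.

For $d=\kappa=2$ we have $\rho^2=4+2\cosh y_1+2\cosh y_2$, which at fixed $|y|$ is largest on the axes. Restoring $J$,
\begin{equation}\label{xi}
\xi(E)=\frac2{\operatorname{arccosh}(E^2/2J^2-3)}.
\end{equation}
This is independent of the field. Near the edge $\xi\simeq2J/\sqrt{E^2-8J^2}$, so the critical exponent is $\nu=1/2$.

In 2D we can treat every irrational direction, for any $\kappa\geq2$. Let $\hat e$ be a unit vector perpendicular to $F$, and set
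\begin{equation}\label{es}
E_s=\min\{\rho(y):y\cdot\hat e=\beta\},
\end{equation}
with $E_s=\infty$ if $\beta=\infty$. Then $E_s>E_c$ exactly when $\beta>0$. We will prove the following.

(iii) For $d=2$ the spectrum is the whole real line and has no ac part outside $\Sigma$. It is purely singular continuous for $E_c<|E|<E_s$, and pure point with exponentially localized states for $|E|>E_s$.

For real $E\notin\Sigma$, the operator $T(E)$ is self-adjoint, and translation by $m$ shifts it by $\omega\cdot m$. Its spectrum is closed and invariant under a dense set of shifts, so it equals $\mathbb R$. Hence $E$ lies in the spectrum of $H$.

To exclude an ac part, fix a compact interval $I$ disjoint from $\Sigma$. Let $q$ run over the continued-fraction denominators of $\omega_2/\omega_1$, so that $|\omega\cdot m|\ge|\omega_1|/(2q)$ for $0<|m|<q$. Keep only the Fourier modes $|m|<q$ of $w$. The resulting $T_q$ and $\theta_q$ satisfy Eq.~(\ref{conj}), with $\|T-T_q\|\le Ce^{-cq}$, and each derivative of $\theta_q$ in $k$ or $z$ is $O(q)$. Take $\eta=q^{-11}$, so that $|e^{\pm i\theta_q}|\le2$ for large $q$. For fixed $l$, the sixth derivatives of $g=e^{i\theta_q}|l\rangle$ are $O(q^6)$, whence $\sum_{|m|>q^2}|g_m|^2\le Cq^{-12}$.

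Since $w_0'\ge1$, outside a subset of $I$ of measure $O(1/q)$ we have $|w_0(E)-\omega\cdot m|\ge q^{-5}$ for all $|m|\le q^2$. For such $E$,
\begin{equation}
\eta\,\|T_q^{-1}|l\rangle\|^2\le C\left(\eta q^{10}+\eta^{-1}q^{-12}\right)=O(1/q).
\end{equation}
The same bound holds for $T$, by the resolvent identity and $\|T^{-1}\|\le1/\eta$. As $\operatorname{Im}w\le C\eta$ on $I$, we get $\operatorname{Im}\langle l|T^{-1}|l\rangle=O(1/q)$. The sum of $1/q$ over the denominators converges, so the ac density vanishes almost everywhere on $I$.

To decide between point and singular continuous spectrum we need the decay rate of $w_l$. For $E>E_c$ and $l\ne0$, the number $-w_l(E)$ is the sum of the matrix elements of $\sum_{N\ge0}E^{-N-1}D^N$ between the neighbors of $0$ and those of $\kappa l$. All terms are nonnegative. Thus $|w_l(z)|\le|w_l(|z|)|$, and convergence of the series at $k=\pm iy$ gives
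\begin{equation}\label{upper}
|w_l(z)|\le C_ye^{-|y\cdot l|},\qquad y\in\Omega_E,
\end{equation}
for $z$ close enough to $E$.

If $E>E_s$, choose $y\in\Omega_E$ with $y\cdot\hat e>\beta$. Small denominators occur only in the strip $|\omega\cdot l|\le1$, where $|y\cdot l|\ge(y\cdot\hat e)|l|-C$. So Eq.~(\ref{small}) holds, and the proof of (ii) applies.

If $E_c<E<E_s$, let $y$ maximize $y\cdot\hat e$ on the closure of $\Omega_E$, and call the maximum $\gamma$. Then $0<\gamma<\beta$, $\rho(y)=E$, and $\nabla\rho(y)$ is a positive multiple of $\hat e$. We claim that
\begin{equation}\label{sharp}
|w_l(E)|=e^{-[\gamma+o(1)]|l|}\quad\text{as }|l|\to\infty,\ \ l/|l|\to\hat e.
\end{equation}
The upper bound follows from Eq.~(\ref{upper}). For the lower bound, multiply the left Perron vector of $D(iy)$ by $e^{y\cdot m}$ in supercell $m$. This gives a positive solution $h$ of $Dh=Eh$ on the depleted lattice. The random walk with steps $n\to n'$ of probability $D_{n'n}h_{n'}/(Eh_n)$ has mean drift $\nabla\rho(y)/E$ in the supercell index. Start it at a neighbor of $0$. By the law of large numbers, it passes within $o(|l|)$ of $\kappa l$ with probability at least $1/2$. From there it reaches a neighbor of $\kappa l$ with probability at least $e^{-o(|l|)}$. Its $N$-step probabilities are $E^{-N}(D^N)_{n'n}h_{n'}/h_n$, so $|w_l|\ge e^{-y\cdot l-o(|l|)}$, as claimed.

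We now exclude eigenvalues by using near periods of the flow, in the spirit of Gordon \cite{gordon}. Fix $\beta'$ with $\gamma<\beta'<\beta$. There is a sequence of primitive vectors $l$ with $|l|\to\infty$, $l/|l|\to\hat e$ and $\delta\equiv|\omega\cdot l|\le e^{-\beta'|l|}$. Let $s$ be the multiple of $2\pi|l_2/\omega_1|$ closest to $1/|w_l|$. Then $s|w_l|\to1$ and $s\delta\to0$. Modulo $2\pi$, the vector $s\omega$ equals $\zeta=(0,s\,\omega\cdot l/l_2)$, which tends to zero. In
\begin{equation}
W(s,k)=sw_0+\sum_{m\ne0}w_me^{-im\cdot k}\int_0^se^{-i\tau\omega\cdot m}d\tau,
\end{equation}
the terms $m=\pm l$ give $-2\cos(l\cdot k)+o(1)$. The other terms fall into three groups, each of which is $o(1)$ uniformly in $k$.

First, higher multiples of $l$ contribute at most $Cse^{-3y\cdot l/2}\to0$, by Eq.~(\ref{upper}) at $3y/4$ and Eq.~(\ref{sharp}). Second, the terms with $|m|>|\omega_1|/(2\delta)$ contribute at most $Cse^{-c/\delta}\to0$. Third, for every other $m$, the number $l_2\,\omega\cdot m-m_2\,\omega\cdot l$ is a nonzero integer multiple of $\omega_1$. Hence $|\omega\cdot m|\ge|\omega_1|/(2|l_2|)$, and the integral is at most $|m||\zeta|/|\omega\cdot m|\le C|m|s\delta$. These terms sum to $O(s\delta)$.

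The Brillouin-zone average of $e^{iW}$ therefore tends in modulus to $\mathcal J_0(2)<1$, where $\mathcal J_0$ is the Bessel function. Now suppose $T(E)\phi=0$ with $\phi\ne0$. Equation~(\ref{flow}) makes $|\phi|$ invariant under the flow, hence constant, and gives $e^{iW}=\phi(k)/\phi(k+\zeta)\to1$ in $L^2$. This is a contradiction, and (iii) follows.

\textit{Excitation dynamics.}---The two sides of the ME can be told apart by the motion of a wave packet. Let $I$ be a compact interval outside $\Sigma$ if $\beta=0$, or above $E_s$ if $d=2$, and let $P_I$ be its spectral projector. By Eqs.~(\ref{small})--(\ref{quant}), the normalized eigenstates in $I$ obey $|\psi_m(n)|\le Ce^{-c|n-\kappa m|}$ with common constants, and each $m$ occurs at most once. Summing over $m$ gives dynamical localization,
\begin{equation}
\sup_t|\langle n|e^{-iHt}P_I|n'\rangle|\le Ce^{-c|n-n'|/2}.
\end{equation}
For a normalized state $\Psi=P_I\Psi$, the survival probability $f(t)=|\langle\Psi|e^{-iHt}|\Psi\rangle|^2$ is almost periodic, with mean $\sum_m|\langle\psi_m|\Psi\rangle|^4>0$. For a state in the ac subspace, $f(t)\to0$ by the Riemann-Lebesgue lemma.

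For $d=\kappa=2$ we can show that the escape is ballistic. Take a compact interval $I\subset(2,2\sqrt2)$, and start from any Stark site with spectral weight in $I$. Such sites exist by (i) and cyclicity. By Plancherel's identity, the second moment averaged over times of order $1/\eta$ obeys
\begin{equation}
M(\eta)\equiv2\eta\int_0^\infty e^{-2\eta t}\langle|l|^2\rangle_t\,dt\ge\frac\eta\pi\int_I\|\nabla_k\chi\|^2dE,
\end{equation}
with $\chi$ from Eq.~(\ref{schur}). By Eq.~(\ref{lap}), $\phi$ is uniformly bounded, so $|\chi(k)|\le C/(|\lambda(k)-E|+\eta)$. For the same reason $\eta\|\chi\|^2$ tends to $\pi$ times the spectral density for almost every $E\in I$. Fix an $E$ at which this limit is positive.

Since $\nabla\lambda\ne0$ on the curve $\lambda=E$, the region $|\lambda-E|>K\eta$ contributes at most $C/(K\eta)+C$ to $\|\chi\|^2$. For large fixed $K$ and small $\eta$, the strip $|\lambda-E|\le K\eta$ thus carries at least half of $\|\chi\|^2$. The 1D Sobolev inequality, applied across the curve, bounds the weight of this strip by $CK\eta\|\chi\|(\|\chi\|+\|\nabla_k\chi\|)$. Hence $\|\nabla_k\chi\|\ge c\|\chi\|/\eta$, and Fatou's lemma gives
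\begin{equation}
\liminf_{\eta\to0}\eta^2M(\eta)>0.
\end{equation}
The velocity operator is bounded, so $M(\eta)$ is of order $\eta^{-2}$, which is ballistic spreading.

\textit{Conclusions.}---We have proved that the infinite mosaic Stark lattice has true MEs for all $d\ge2$ and $\kappa\ge2$, at any nonzero field strength and for almost every field direction. They are the band edges of the lattice with the Stark sites deleted, which is disconnected in the nearest-neighbor chain and connected in higher dimensions. The potential is linear on a periodic sublattice, and incommensurability enters only through the direction of the field. In 2D, directions exponentially close to rational ones open a singular continuous phase that extends up to the second edge, Eq.~(\ref{es}). We have not treated rational directions, for which $H$ is periodic transverse to the field in 2D. Supercells with several Stark sites, where $w$ becomes a matrix, also remain open.

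\end{document}
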